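\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Bayesian Incentive-Compatible Exploration\\ with Arbitrary Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner recommends one of $k$ actions to each of $T$ selfish agents and wants to maximize their total reward. Rewards are deterministic and drawn from independent priors, and every recommendation must be Bayesian incentive compatible. Cohen and Mansour (EC 2019) proposed an optimal policy for the case where the first action takes values in $\{-1,0,1\}$ and the others in $\{-1,1\}$. They left general supports open.

Our main result is an \textbf{exactly optimal} policy for arbitrary supports, any $k$ and any $T$, when the alternatives to the a priori best action are identically distributed. It is a threshold policy, and for finite supports it can be computed in polynomial time. For alternatives with different priors, we show that the policy of Cohen and Mansour is not optimal, already for three actions, and that computing the optimum is \#P-hard even with their supports. For every fixed $k$, we compute the true optimum for finite supports and approximate it for continuous ones, with exact incentives.
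\end{abstract}

\section{Introduction}

A system that learns from its users has to try options that currently look inferior, and the users who try them bear the cost. If users may ignore its advice, the system can explore only as much as they accept. Its one advantage is that it has seen the earlier outcomes and they have not. Think of a marketplace with one established seller and many newcomers. A buyer who is sent to a newcomer cannot tell whether that seller has proved excellent or is being tested. She follows the advice if the first explanation is likely enough.

Kremer, Mansour and Perry \cite{KMP} formalized this problem. Each action has a fixed unknown reward, agents arrive one at a time, and the planner's recommendations must be \emph{Bayesian incentive compatible} (BIC). They found the welfare-maximizing policy for two actions. Cohen and Mansour \cite{CM} took up the case of $k$ actions. In their work the \emph{alternatives} $2,\dots,k$ take only the values $\pm1$, while the a priori best action has support $\{-1,0,1\}$ or $[-1,1]$. Their main theorem states that a particular policy, which explores the actions in order of their means, is optimal. Their first open problem is to allow every action a general support.

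Our main result solves that problem when the alternatives share a prior (Theorem~\ref{thm:main}). The two priors may be discrete, continuous or mixed, and $k$ and $T$ are arbitrary. The optimal policy tries the alternatives in a secret random order, and explores whenever the best reward seen so far is below a threshold. For finite supports it is computed in polynomial time (Theorem~\ref{thm:time}).

The proof rests on the fact that only one incentive constraint per agent matters: her expected reward must be at least the prior mean of action $1$. It is not clear in advance that the others can be dropped. A planner may well explore a new alternative while knowing that an old one is much better than average, and the agent would then like to switch. We show that for threshold policies these losses are always covered, by an exact cancellation.

Alternatives with different priors behave differently. We show that the policy of \cite{CM} maximizes neither welfare nor the speed of exploration, even for $k=3$ (Theorem~\ref{thm:counter}). It can pay to keep exploring after a perfect action has been found, because finding a second perfect action makes later recommendations of that action more credible. This effect makes the optimal welfare and the optimal exploration rates \#P-hard to compute, even with supports $\{-1,0,1\}$ and $\{-1,1\}$ (Theorem~\ref{thm:hard}). For every fixed $k$, we compute the true optimum for all finite supports (Theorem~\ref{thm:lp}), and an exactly BIC policy within $\varepsilon$ of it for continuous supports (Theorem~\ref{thm:cont}). The obstacle to an efficient optimal policy is therefore the difference between the alternatives, and not the size of their supports.

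Our polynomial-time result does not cover the instances of \cite{CM}, whose means are distinct. We solve those in time exponential in $k$, and the hardness theorem shows that polynomial time is impossible in general unless $\mathrm{FP}=\#\mathrm{P}$.

\subsection*{Related works}

The closest works are \cite{KMP} and \cite{CM}. For $k=2$ our policy is the partition policy of \cite{KMP}, where the initial phase of tight constraints also originates. For many actions, Mansour et al.\ \cite{MSS,MSSW} and Sellke and Slivkins \cite{SS} bound regret and sample complexity. The idea of paying for exploration by mixing it with exploitation runs through this literature; see the survey \cite{Sl}. Maran et al.\ \cite{MMS} give a constant-regret mechanism and characterize when the first-best outcome is attainable. Bahar et al.\ \cite{BBLT} obtain asymptotic optimality under an individual rationality constraint relative to a default action. Chakarov et al.\ \cite{CCS} study agents with outside information. None of these gives the exact optimum for $k>2$ and general supports.

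Papanastasiou et al.\ \cite{PBS} express an optimal recommendation policy as a large linear program. Theorem~\ref{thm:lp} applies the same standard method for constrained Markov decision processes \cite{Alt}, and we claim no novelty for that method.

Each round is an instance of Bayesian persuasion \cite{KG}. For a single round, Dughmi and Xu \cite{DX} proved that i.i.d.\ actions are tractable, by symmetrization, and that independent non-identical actions are \#P-hard. Our results follow that pattern, although here the planner shares the agents' payoffs and must acquire her information through them. Lagrangian duality for persuasion is developed in \cite{DNPW}. Our hardness proof uses the Chow polytope, whose intractability is due to Gopalan, Nisan and Roughgarden \cite{GNR}; a related polytope is used in \cite{DX}.

\section{Model}

Action $j\in\{1,\dots,k\}$ has a reward $X_j\in[-1,1]$, drawn once from a known prior $D_j$. The rewards are independent, with means $\mu_1>\mu_2\ge\dots\ge\mu_k$. In round $t=1,\dots,T$ the planner recommends an action $\sigma_t$, as a randomized function of the history. Agent $t$ takes it, and the planner observes $X_{\sigma_t}$. The agent knows the priors, the policy and $t$, but not the history. A policy is \emph{BIC} if
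\begin{equation}\label{eq:bic}
\E\big[(X_j-X_i)\,\one\{\sigma_t=j\}\big]\ge0\qquad\text{for all } t,j,i.
\end{equation}
We call the left side the \emph{slack of $j$ against $i$} in round $t$. We write $r_t=\E[X_{\sigma_t}]$. The \emph{social welfare} is $\sum_t r_t$, and $\OPT$ is its maximum over BIC policies.

A recommendation is \emph{greedy} if it maximizes the expected reward given the history. Greedy recommendations contribute a nonnegative amount to every slack. All omitted proofs are in Appendix~\ref{app}.

\begin{lemma}\label{lem:basic}
\textup{(a)} The set of vectors of rewards and slacks attained by policies is convex and compact.
\textup{(b)} Every BIC policy has $\sigma_1=1$. If the means are distinct, it has $\sigma_t\le t$ almost surely.
\end{lemma}

\section{Optimal BIC Algorithm for $k$ actions}

We begin with an example that shows what an optimal policy must take into account. We describe the planner's knowledge by a vector such as $\langle0,-1,*\rangle$, where $*$ marks an unexplored action. Let $\pi_{CM}$ be the policy of \cite{CM}.

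\begin{theorem}\label{thm:counter}
Let $X_1=-1,0,1$ with probabilities $\frac1{20},\frac9{20},\frac12$. Let $X_2,X_3\in\{-1,1\}$ with $\Pr[X_2=1]=\frac9{20}$ and $\Pr[X_3=1]=\frac13$. For every $T\ge5$, some BIC policy has welfare $\frac1{80}$ higher than $\pi_{CM}$ and finishes exploring one round earlier.
\end{theorem}

\begin{proof}
The means are $\frac9{20},-\frac1{10},-\frac13$, so the assumptions of \cite{CM} hold. In round $2$, $\pi_{CM}$ recommends action $2$ whenever $X_1\le0$. The slack against action $1$ is $\frac1{20}\cdot\frac9{10}-\frac9{20}\cdot\frac1{10}=0$.

From now on, measure probability in units of $1/400$. The states $\langle-1,1,*\rangle$, $\langle-1,-1,*\rangle$ and $\langle0,-1,*\rangle$ have masses $9$, $11$ and $99$. In the last of these, $\pi_{CM}$ explores action $3$ in round $t$ on mass $\min\{22+Q,\,99-Q\}$, where $Q$ is the mass explored there so far. This gives $22,44,33$ in rounds $3,4,5$. Its other recommendations are greedy.

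Our policy has the same first two rounds. In round $3$ it recommends action $3$ whenever $X_1=-1$, \emph{even if $X_2=1$}, and on mass $40$ of $\langle0,-1,*\rangle$. In round $4$ it explores the remaining mass $59$. Otherwise it is greedy, and it chooses action $3$ whenever $X_3=1$ is known. The slacks of action $3$ are as follows.
\begin{itemize}
\item Round $3$, against action $1$: $\;20\cdot\frac23-40\cdot\frac13=0$.
\item Round $3$, against action $2$: $\;(11+40)\cdot\frac23-9\cdot\frac43=22$.
\item Round $4$, against action $1$: $\;\frac{20}3\cdot2+\frac{40}3-\frac{59}3=7$.
\item Round $4$, against action $2$: nonnegative, since $X_3=1$ or $X_2=-1$ is known.
\end{itemize}
So the policy is BIC. The extra exploration in $\langle-1,1,*\rangle$ costs $9\cdot\frac43=12$. Both policies pay the same total for exploring $\langle0,-1,*\rangle$. Ours is ahead there by $40-22$ after round $3$ and by $99-66$ after round $4$, and each unit earns $\frac13$ in the next round. The net gain is $\frac{18+33}3-12=5$ units.
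\end{proof}

This contradicts the welfare theorem of \cite[Section 4.3]{CM}, which applies to this instance for $T\ge7$. It also shows that $\pi_{CM}$ does not minimize the exploration time over all BIC policies. The proof in \cite{CM} assumes that an optimal policy exploits in states such as $\langle-1,1,*\rangle$. Their dominance lemma concerns only policies that do so, and the example does not contradict it.

\subsection{Information states}

The example shows that no state can be settled in advance. Treating all states together gives the true optimum.

\begin{theorem}\label{thm:lp}
If every prior has at most $m$ support points, an optimal BIC policy can be computed in time polynomial in $T$, $(m+1)^k$ and the input size.
\end{theorem}

For the rest of this section, and in Sections~\ref{sec:welfare} and~\ref{sec:finite}, we assume \emph{identical alternatives}. This means that $X_2,\dots,X_k$ are copies of a non-constant variable $Y$ with mean $\mu<\mu_1$, and that
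\[
\gamma:=\E[(\mu-X_1)^+]>0 .
\]
The last condition says that action $1$ can turn out worse than an untried alternative. Put $K=k-1$. We will see that the planner needs only the state $(n,M)$, where $n$ is the number of unexplored alternatives and $M$ is the best reward observed. She \emph{explores} if she recommends an unexplored alternative. She \emph{exploits} if she recommends an explored action of reward $M$.

\subsection{A relaxed program}

Summing \eqref{eq:bic} over $j$ with $i=1$ gives $r_t\ge\mu_1$. We weaken this further by letting the planner save surplus for later rounds:
\begin{equation}\label{eq:R}\tag{R}
\max\ \sum_{t=1}^T r_t\qquad\text{subject to}\qquad \sigma_1=1,\qquad \sum_{s=2}^t(r_s-\mu_1)\ge0\quad(2\le t\le T).
\end{equation}
Every BIC policy is feasible for \eqref{eq:R}. The reason for using partial sums is that their multipliers $\nu_t\ge0$ give round $t$ the weight $w_t=1+\sum_{s\ge t}\nu_s$, which is nonincreasing in $t$.

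\subsection{Computing the thresholds}

Fix weights $w_2\ge\dots\ge w_T\ge1$, and consider maximizing $\sum_{t\ge2}w_tr_t$ without constraints. The value function satisfies $V_{T+1}=0$ and
\[
V_t(n,M)=\max\Big\{\,w_tM+V_{t+1}(n,M),\ \ w_t\mu+\E\,V_{t+1}(n-1,\max(M,Y))\,\Big\},
\]
where the second option is absent if $n=0$. For $n\ge1$, let $\Delta_t(n,M)$ be the second option minus the first. This is the advantage of exploring.

\begin{lemma}\label{lem:threshold}
For $2\le t\le T$ and $n\ge1$ there is a threshold $\theta_t(n)\in[\mu,1)$ such that $\Delta_t(n,M)$ is positive for $M<\theta_t(n)$, zero at $M=\theta_t(n)$, and negative for $M>\theta_t(n)$. If $t<T$ and $w_t=w_{t+1}$, then $\theta_{t+1}(n)<\theta_t(n)$.
\end{lemma}

\subsection{The recommendation algorithm}

A \emph{threshold policy} is specified by the weights and by tie probabilities $q_t(n)\in[0,1]$. It draws a uniformly random order of the alternatives, recommends action $1$ in round $1$, and then follows Table~\ref{tab}. When exploring, it takes the next alternative in the order. When exploiting, it breaks ties in favor of the action explored first.

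\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
State in round $t\ge2$ & Recommendation\\
\hline
$n\ge1$ and $M<\theta_t(n)$ & explore\\
$n\ge1$ and $M=\theta_t(n)$ & explore with probability $q_t(n)$, otherwise exploit\\
$n=0$ or $M>\theta_t(n)$ & exploit\\
\hline
\end{tabular}
\caption{The threshold policy.}\label{tab}
\end{table}

The next two lemmas recover the constraints that \eqref{eq:R} discards. The first restores the constraints against the alternatives. The second will show that the planner never needs to spend saved surplus.

\begin{lemma}\label{lem:bic}
A threshold policy is BIC if and only if $r_t\ge\mu_1$ for every $t$.
\end{lemma}

\begin{lemma}\label{lem:mono}
Under a threshold policy, if $2\le t<T$ and $w_t=w_{t+1}$, then $r_{t+1}\ge r_t$.
\end{lemma}

\section{Optimality}

\subsection{Maximum expected social welfare}\label{sec:welfare}

\begin{theorem}[Main theorem]\label{thm:main}
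With identical alternatives, for every $k,T\ge2$, some threshold policy $\pi^*$ is BIC and maximizes social welfare over all BIC policies. Its welfare equals the value of \eqref{eq:R}, which is
\begin{equation}\label{eq:dual}
\OPT=\mu_1+\min_{w_2\ge\dots\ge w_T\ge1}\Big\{\E\,V_2(K,X_1)-\mu_1\sum_{t=2}^T(w_t-1)\Big\},
\end{equation}
and its weights attain this minimum. Moreover, there is a round $\tau$ such that $r_t=\mu_1$ for $t\le\tau$ and $w_t=1$ for $t>\tau$.
\end{theorem}

Thus $\pi^*$ has two phases. Up to round $\tau$, the agents' entire surplus is spent on exploration. After round $\tau$, the planner acts as she would with no incentive constraints. If the priors have no atoms, ties have probability zero and the weights determine the policy.

\subsection{Finite exploration}\label{sec:finite}

\begin{theorem}\label{thm:time}
The policy $\pi^*$ never explores after round $k+2(k-1)/\gamma$, whatever the horizon. For finite supports, an optimal BIC policy can be computed in time polynomial in $k$, $\min(T,1/\gamma)$, $\log T$ and the size of the two priors.
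\end{theorem}

\subsection{Alternatives with different priors}

One might hope to repair $\pi_{CM}$ with a better recursion for its exploration rates. For the model as defined in \cite[Section 2]{CM}, no such recursion runs in polynomial time unless $\mathrm{FP}=\#\mathrm{P}$.

\begin{theorem}\label{thm:hard}
Computing $\OPT$ is \#P-hard under Turing reductions. This holds even if $D_1$ has support $\{-1,0,1\}$, every other prior has support $\{-1,1\}$, the means are distinct, and $T$ is given in unary. It is also \#P-hard to compute the exploration rate $\Pr[X_1=0,\ \sigma_k=k]$ of an optimal policy.
\end{theorem}

The reduction amplifies the effect in Theorem~\ref{thm:counter}. On the rare event $X_1=-1$, the planner wants to explore action $k$ as early as possible. The constraints against actions $2,\dots,k-1$ limit the set of states in which she can do so, and finding the largest such set is \#P-hard. In these instances $\mu_2,\dots,\mu_{k-1}$ are slightly positive. The model of \cite{CM} allows this, but their analysis sets it aside as an easy case.

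\section{Continuous distributions for all actions' rewards}

Theorem~\ref{thm:main} already describes the exact optimum for continuous priors with identical alternatives. We now compute near-optimal policies for general priors without relaxing the incentives. We assume that the probability and conditional mean of each prior on an interval are available as rational numbers.

Call the priors \emph{$\kappa$-regular}, for $\kappa\in(0,1]$, if
\[
\mu_j-\mu_{j+1}\ge\kappa\quad\text{and}\quad\Pr[X_j\le\mu_k-\kappa]\ge\kappa\quad(j<k),\qquad \Pr[X_j\ge\mu_j]\ge\kappa\quad(j\le k).
\]
Any priors with distinct means and full support on $[-1,1]$ are $\kappa$-regular for some $\kappa$.

\begin{theorem}\label{thm:cont}
For $\varepsilon\in(0,1]$, an exactly BIC policy with welfare at least $\OPT-\varepsilon$ can be computed
\begin{enumerate}
\item[\textup{(a)}] in time polynomial in $k,T,1/\gamma,1/\varepsilon$, for identical alternatives;
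\item[\textup{(b)}] in time $\big(kT/(\varepsilon\kappa^{k+1})\big)^{O(k)}$, for $\kappa$-regular priors.
\end{enumerate}
Both bounds are up to a polynomial in the bit length of the given numbers.
\end{theorem}

\section{Conclusion and open problems}

With identical alternatives, optimal BIC exploration reduces to a weighted search problem, and a threshold policy solves it for all supports and horizons. With different alternatives, the planner may explore only to build credibility, and the problem becomes \#P-hard.

Three questions remain. First, is the problem still hard with the supports of \cite{CM} when every alternative has negative mean? Theorem~\ref{thm:counter} applies to that case, but Theorem~\ref{thm:hard} does not. Second, can $\OPT$ be approximated within an additive $\varepsilon$ in time polynomial in $k$, $T$ and $1/\varepsilon$ for different alternatives? Our reduction needs exponential precision and does not exclude this. Third, does Theorem~\ref{thm:main} extend to stochastic rewards?

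\appendix
\section{Missing proofs from Sections 2--5}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) For a sequence $\alpha$ of $t\le T$ actions, let $y_\alpha(x)=\Pr[(\sigma_1,\dots,\sigma_t)=\alpha\mid X=x]$. These functions are nonnegative, $y_\emptyset=1$, $\sum_jy_{\alpha j}=y_\alpha$, and $y_{\alpha j}$ depends only on the coordinates that appear in $\alpha$. Conversely, any such family comes from the policy that recommends $j$ after $\alpha$ with probability $y_{\alpha j}/y_\alpha$. These families form a bounded, closed, convex subset of a finite power of $L^2$, which is weakly compact. Rewards and slacks are continuous linear functionals on it.

(b) In round $1$ the slack of $j\ne1$ against $1$ is $(\mu_j-\mu_1)\Pr[\sigma_1=j]$, so $\sigma_1=1$. Suppose the means are distinct and $\sigma_s\le s$ for all $s<t$. Then actions $t,\dots,k$ are unexplored in round $t$. The slack of $j>t$ against $t$ is $(\mu_j-\mu_t)\Pr[\sigma_t=j]$, which forces $\Pr[\sigma_t=j]=0$.
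\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
There are at most $(m+1)^k$ information states $z$. Let $\mu_j(z)$ be $z_j$ if $j$ is explored and $\mu_j$ otherwise. Let $P(z'\mid z,j)$ be the probability of moving to $z'$ after recommending $j$ in $z$. Use variables $y_{t,z,j}\ge0$ for the probability of being in $z$ in round $t$ and recommending $j$. Maximize $\sum_{t,z,j}y_{t,z,j}\mu_j(z)$ subject to
\begin{gather*}
\sum_jy_{1,z,j}=\one\{z=\langle*,\dots,*\rangle\},\qquad
\sum_jy_{t+1,z',j}=\sum_{z,j}y_{t,z,j}P(z'\mid z,j),\\
\sum_zy_{t,z,j}\big(\mu_j(z)-\mu_i(z)\big)\ge0\qquad\text{for all }t,j,i.
\end{gather*}
Unexplored rewards are independent of the history, so every BIC policy gives a feasible solution with the same welfare. Conversely, recommending $j$ with probability proportional to $y_{t,z,j}$ reproduces any feasible solution, by induction on $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
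Let $H(M)=\E[(Y-M)^+]$, $M'=\max(M,Y)$ and $\Delta_t(0,\cdot)^+=0$. We have $\Delta_T(n,M)=w_T(\mu-M)$. For $t<T$, express $V_{t+1}(n-1,\cdot)$ through its first option and $V_{t+1}(n,\cdot)$ through its second:
\begin{align*}
\E\,V_{t+1}(n-1,M')&=w_{t+1}(M+H(M))+\E\,V_{t+2}(n-1,M')+\E\,\Delta_{t+1}(n-1,M')^+,\\
V_{t+1}(n,M)&=w_{t+1}\mu+\E\,V_{t+2}(n-1,M')-\min\{\Delta_{t+1}(n,M),0\}.
\end{align*}
Subtracting, and adding $w_t(\mu-M)$, gives
\begin{equation}\label{eq:rec}
\begin{split}
\Delta_t(n,M)={}&(w_t-w_{t+1})(\mu-M)+w_{t+1}H(M)\\
&+\E\,\Delta_{t+1}(n-1,M')^++\min\{\Delta_{t+1}(n,M),0\}.
\end{split}
\end{equation}
Backward induction on $t$ now gives three facts.
\begin{enumerate}
\item[(i)] $\Delta_t(n,\cdot)$ is continuous and nonincreasing, because every term of \eqref{eq:rec} is.
\item[(ii)] If $M<\mu$, then $\Delta_t(n,M)>0$. All terms are nonnegative and $H(M)>0$.
\item[(iii)] If $H(M)=0$, then $\Delta_t(n,M)<0$. Here $M'=M$ almost surely, and $M>\mu$ because $Y$ is not constant. So the first term is nonpositive, the next two vanish, and the last is negative.
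\end{enumerate}
Since $H(1)=0$, there is a zero $\theta_t(n)\in[\mu,1)$. By (iii), $H$ is positive at any zero, and $H$ is strictly decreasing wherever it is positive. So the zero is unique, by \eqref{eq:rec} for $t<T$ and directly for $t=T$.

Finally, let $w_t=w_{t+1}$ and $M=\theta_t(n)$. Then \eqref{eq:rec} gives $\min\{\Delta_{t+1}(n,M),0\}\le-w_{t+1}H(M)<0$. Hence $\theta_{t+1}(n)<M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bic}]
Necessity was shown before \eqref{eq:R}. For sufficiency, fix $t\ge2$. Action $1$ is recommended only when $X_1=M$, and either $n=0$ or $M\ge\mu$. Such a recommendation is greedy. By symmetry, the slack of each alternative against action $1$ is $(r_t-\mu_1)/K\ge0$. It remains to compare two alternatives.

Let $Y_1,\dots,Y_K$ be the rewards of the alternatives in the planner's random order, and put
\[
Z_i=(X_{\sigma_t}-Y_i)\,\one\{\sigma_t\ne1\}.
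\]
By symmetry, the slack of one alternative against another is $\frac1{K(K-1)}\sum_i\E Z_i$. We show that $\E Z_i\ge0$ for each $i$.

Draw one tie-breaking coin for each round and each $n$ in advance. Condition on these coins and on $X_1=x$. The policy is now deterministic and monotone: if it exploits in state $(n,M)$ in some round, it also exploits in that round for every larger $M$.

Call a value \emph{low} if it is at most $x$, when $x\ge\mu$, and if it is below $\mu$, when $x<\mu$. A value that is not low is at least $\mu$ and exceeds $x$. Put
\[
F=\Pr[Y\text{ is low}],\qquad g=\E[(Y-\mu)\one\{Y\text{ is not low}\}]=-\E[(Y-\mu)\one\{Y\text{ is low}\}]\ge0 .
\]
While all observed alternatives are low, the planner explores according to a fixed \emph{schedule}. If $x\ge\mu$, this is because $M=x$. If $x<\mu$, it is because $M<\mu$, so she explores until $n=0$.

Let $\ell$ be the number of explorations in the schedule before round $t$, and let $G$ be the event that $Y_1,\dots,Y_\ell$ are all low. The history before round $t$ determines whether $G$ holds. On $G^c$ the planner has seen a value that is not low. Therefore
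\begin{equation}\label{eq:off}
\sigma_t\ne1\quad\text{and}\quad\E[X_{\sigma_t}\mid\text{history}]\ge\mu\qquad\text{on }G^c.
\end{equation}

\emph{Case 1: the schedule explores in round $t$.} Then \eqref{eq:off} also holds on $G$, and $\E Z_i=\E X_{\sigma_t}-\mu\ge0$.

\emph{Case 2: the schedule exploits in round $t$.} On $G$ we have $Z_i\ge0$: either $x\ge\mu$ and $\sigma_t=1$, or $x<\mu$ and the planner recommends the best of all $k$ actions. If $\ell=0$ we are done, so let $\ell\ge1$. We have
\begin{equation}\label{eq:loss}
\E[(Y_i-\mu)\one_{G^c}]=-\E[(Y_i-\mu)\one_G]=\one\{i\le\ell\}\,F^{\ell-1}g .
\end{equation}
Let $G'\subseteq G^c$ be the event that $Y_1,\dots,Y_{\ell-1}$ are low and $Y_\ell$ is not. It too is determined by the history before round $t$. On $G'$ the planner follows the schedule through its $\ell$-th exploration. After that she has the same $n$ as the schedule and a larger $M$. The schedule does not explore again through round $t$, so by monotonicity neither does she. Hence $X_{\sigma_t}=Y_\ell$ on $G'$. Applying \eqref{eq:off} on $G^c\setminus G'$ gives
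\[
\E[(X_{\sigma_t}-\mu)\one_{G^c}]\ge\E[(Y_\ell-\mu)\one_{G'}]=F^{\ell-1}g .
\]
Subtracting \eqref{eq:loss} shows that $\E[Z_i\one_{G^c}]\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Condition on the history and the decision in round $t$. If the planner exploits, then by Lemma~\ref{lem:threshold} she exploits again in round $t+1$, with the same reward. If she explores, her expected reward in round $t$ is $\mu$. If an unexplored alternative remains afterwards, the next expected reward is at least $\mu$, since all thresholds are at least $\mu$. If none remains, the next reward is $\max(M,Y)$, whose mean is at least $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}(a), program \eqref{eq:R} is convex and has an optimal solution. Let $\pi$ be any optimal solution.

The greedy policy has $r_2=\mu_1+\gamma$. Its rewards $r_t$ are nondecreasing, because the largest posterior mean is a submartingale. So it satisfies the inequalities of \eqref{eq:R} strictly, and strong duality holds. Thus there are $\nu_2,\dots,\nu_T\ge0$ such that, with $w_t=1+\sum_{s\ge t}\nu_s$:
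\begin{itemize}
\item $\pi$ maximizes $\sum_{t\ge2}w_tr_t$ over all policies with $\sigma_1=1$;
\item $\sum_{s=2}^t(r_s-\mu_1)=0$ whenever $\nu_t>0$.
\end{itemize}
The maximum in the first item is $\E V_2(K,X_1)$. So the value of \eqref{eq:R} is the right side of \eqref{eq:dual}, and $w$ attains the minimum there.

For any policy with $\sigma_1=1$, telescoping shows that $\E V_2(K,X_1)-\sum_{t\ge2}w_tr_t$ is the expected total amount by which its choices fall short of the maximum defining $V_t$. Recommending an explored action with reward below $M$ falls strictly short. By Lemma~\ref{lem:threshold}, $\pi$ therefore almost surely explores or exploits, and follows the first and third rows of Table~\ref{tab}.

Let $q_t(n)$ be the conditional probability that $\pi$ explores in round $t$ given the state $(n,\theta_t(n))$, or $0$ if that state has probability zero. Let $\pi^*$ be the resulting threshold policy. By induction on $t$, the state and the decision to explore have the same joint law under $\pi$ and $\pi^*$. So both policies have the same $r_t$.

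We claim that $r_t\ge\mu_1$ for all $t\ge2$. For $t=2$ this is a constraint of \eqref{eq:R}. Let $t>2$. If $\nu_{t-1}>0$, the partial sum up to $t-1$ is zero, so the constraint at $t$ gives $r_t\ge\mu_1$. If $\nu_{t-1}=0$, then $w_{t-1}=w_t$, and Lemma~\ref{lem:mono} gives $r_t\ge r_{t-1}\ge\mu_1$ by induction.

By Lemma~\ref{lem:bic}, $\pi^*$ is BIC. It attains the value of the relaxation \eqref{eq:R}, so it is optimal.

Let $\tau$ be the last round with $\nu_\tau>0$, or $\tau=1$ if there is none. Then $w_t=1$ for $t>\tau$. The nonnegative numbers $r_t-\mu_1$, for $t\le\tau$, sum to zero, so they all vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
First, $\E[X_{\sigma_t}\mid X_1]\ge\mu$ for $t\ge2$. Indeed, the event that $Y_K$ is explored before round $t$ is independent of $Y_K$, even given $X_1$. On this event the reward is $M\ge Y_K$. Off it, the expected reward given the history is at least $\mu$.

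When $X_1\ge\mu$, exploiting earns at least $X_1$ and exploring earns at least $X_1-2$. Combining this with the previous bound on $\{X_1<\mu\}$ gives
\[
r_t-\mu_1\ge\gamma-2\Pr[\text{explore in round }t].
\]
So each of the rounds $2,\dots,\tau$ explores with probability at least $\gamma/2$. There are at most $K$ explorations in total, so $\tau\le1+2K/\gamma$. After round $\tau$ the weights are equal. By Lemma~\ref{lem:threshold}, a planner who exploits in one of those rounds does so forever. Exploration thus ends by round $\tau+K\le k+2K/\gamma$.

For finite supports, use variables $e_t(n,M),g_t(n,M)\ge0$ for the probabilities of exploring and of exploiting in state $(n,M)$. Set $e_t(0,\cdot)=e_t(K+1,\cdot)=0$ and impose
\begin{align*}
(e_2+g_2)(n,M)&=\one\{n=K\}\Pr[X_1=M],\\
(e_{t+1}+g_{t+1})(n,M)&=g_t(n,M)+\sum_{M'}e_t(n+1,M')\Pr[\max(M',Y)=M].
\end{align*}
With $r_t=\sum_{n,M}\big(\mu\,e_t(n,M)+M\,g_t(n,M)\big)$, program \eqref{eq:R} becomes a linear program, and $\pi^*$ gives one of its optimal solutions. Given any optimal solution, explore with probability $e_t/(e_t+g_t)$, using a random order and the tie-breaking rule of a threshold policy. This policy solves \eqref{eq:R}. By the previous proof it agrees almost surely with a BIC threshold policy.

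If $T>N:=\lfloor k+2K/\gamma\rfloor$, we may forbid exploration after round $N$. The later rounds then have the same reward $\E[M]\ge\mu_1$, so their constraints are redundant. They merge into one round of weight $T-N$.
\end{proof}

\medskip
Theorem~\ref{thm:hard} follows from two lemmas. Let $(X_i)_{i\in I}$ be independent $\pm1$ variables with distinct rational means $\mu_i>0$, and suppose that $S:=\sum_i\mu_i\le\frac14$. Define
\[
\varphi=\max\big\{\E f(X)\ :\ f:\{-1,1\}^I\to[0,1],\ \ \E[f(X)X_i]\le0\text{ for all }i\in I\big\}.
\]
The density of $X$ with respect to the uniform measure is
\[
p(x)=\prod_i(1+\mu_ix_i)\in[1-S,\,1+2S].
\]
Taking $f=(1-S)/p$ shows that $\varphi\ge\frac34$.

\begin{lemma}\label{lem:embed}
Given an oracle for either quantity in Theorem~\ref{thm:hard}, one can compute $\varphi$ within $2\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$.
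\end{lemma}

\begin{proof}
\emph{The instance.} Let $I=\{2,\dots,k-1\}$, in decreasing order of the means. Let $X_k\in\{-1,1\}$ with $\Pr[X_k=1]=\frac14$, so that $\mu_k=-\frac12$. Let $X_1=-1,0,1$ with probabilities $a,\frac14,\frac34-a$, for $a$ chosen below. Put
\[
B=\{X_1=0\text{ and }X_i=-1\text{ for all }i\in I\},\qquad\rho=\Pr[B].
\]
Take the least $N\ge5$ with $(3/2)^N\ge4(k+2N)/\varepsilon$. Set $T=k+2N$ and $a=\frac\rho3(2/3)^N$. Then $\mu_1>\frac12>\mu_2$. For $x\in[0,1]$ and $t\ge k$ define
\[
\bar Q_t(x)=a\big((x+2)(3/2)^{t-k}-2\big),\qquad W(x)=\frac14\sum_{t=k}^{T-3}\min\{\rho,\bar Q_t(x)\}.
\]
Thus $\bar Q_k(x)=ax$ and $\bar Q_t=\frac32\bar Q_{t-1}+a$. Also $\bar Q_{k+N}(x)\le\rho\le\bar Q_{k+N+2}(x)$. The term $t=k+N$ shows that $W$ increases with slope at least $\frac a4(3/2)^N\ge aT/\varepsilon$.

\emph{Upper bound.} Fix a BIC policy. By Lemma~\ref{lem:basic}(b), action $k$ is unexplored before round $k$. Let $s_t$ and $Q_t$ be the probabilities that it is explored by the end of round $t$ and that $X_1=-1$ or $X_1=0$, respectively. Splitting by the value of $X_1$, the slack of $k$ against $1$ in round $t$ is at most
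\begin{equation}\label{eq:slack}
\tfrac12s_t+\tfrac14Q_{t-1}-\tfrac12(Q_t-Q_{t-1}).
\end{equation}
Hence $Q_t\le\frac32Q_{t-1}+a$, and so $Q_t\le\bar Q_t(Q_k/a)$.

In round $k$, let $f=\Pr[\sigma_k=k\mid X_1=-1,(X_i)_{i\in I}]$ and $u=\Pr[\sigma_k=k,\ X_1\ge0]$. The slack against action $1$ is at most $(s_k-u)/2$, so $Q_k\le u\le s_k=a\,\E f$. The slack against $i\in I$ is at most
\[
-\tfrac12s_k-a\,\E[fX_i]+\tfrac12u\le-a\,\E[fX_i].
\]
So $f$ is feasible in the definition of $\varphi$, and $Q_k/a\le\varphi$.

We now bound the welfare.
\begin{itemize}
\item The event $X_1=-1$ contributes at most $aT$ in absolute value.
\item The event $X_1=1$ contributes at most $(\frac34-a)T$.
\item Given $X_1=0$, round $1$ earns $0$. By Lemma~\ref{lem:basic}(b), each round $t\in I$ earns at most $\E\max\{X_2,\dots,X_{t-1},\mu_t\}$.
\item The event $\{X_1=0\}\setminus B$ contributes at most $(\frac14-\rho)(T-k+1)$ in rounds $k,\dots,T$.
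\end{itemize}
Let $U$ be the total of the bounds in the last three items, with the third weighted by $\Pr[X_1=0]$. It is computable in polynomial time.

On $B$, only action $k$ can have positive reward. Let $Q_t^B\le\min\{\rho,Q_t\}$ be the part of $B$ on which $k$ is explored by the end of round $t$. In rounds $k,\dots,T$, the event $B$ contributes at most
\[
\sum_{t=k}^T\Big(\tfrac14Q^B_{t-1}-\tfrac12(Q^B_t-Q^B_{t-1})\Big)=\tfrac14\sum_{t=k}^{T-1}Q_t^B-\tfrac12Q_T^B\le\tfrac14\sum_{t=k}^{T-3}Q_t^B .
\]
The welfare is therefore at most $U+W(Q_k/a)+aT\le U+W(\varphi)+aT$.

\emph{Lower bound.} Let $f$ attain $\varphi$. Consider the policy that is greedy, and prefers action $k$ when $X_k=1$ is known, with two exceptions.
\begin{itemize}
\item If $X_1=-1$, it recommends action $t$ in each round $t\in I$. In round $k$ it recommends $k$ with probability $f(X)$. In round $k+1$ it recommends $k$ if $k$ is still unexplored.
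\item On $B$, it explores action $k$ at random so that $Q_t=\min\{\rho,\bar Q_t(\varphi)\}$ for all $t\ge k$.
\end{itemize}
We check that this policy is BIC.

In round $t\in I$, the first exception can only reduce the slack of $t$ against $i$ with $2\le i<t$, and by at most $a$. When $X_1=0$ and $X_2=\dots=X_{t-1}=-1$, the greedy choice is $t$, because $\mu_t>0$. This adds at least $\rho\ge a$ to the same slack.

In round $k$, the exceptions contribute $(a\varphi-Q_k)/2=0$ to the slack of $k$ against $1$. They contribute $-a\,\E[fX_i]\ge0$ to its slack against $i\in I$.

In each round $t>k$, the slack of $k$ against $1$ equals \eqref{eq:slack} with $s_t=a$, which is nonnegative. Against $i\in I$, the only loss is in round $k+1$, and it is at most $\frac32a(1-\varphi)\le\frac38a$. The exploration on $B$ in that round adds $(Q_{k+1}-Q_k)/2\ge a/2$, which covers it.

This policy attains the bounds that make up $U$. It earns exactly $W(\varphi)$ on $B$ in rounds $k,\dots,T$, since $Q_{T-3}=\rho$. Its welfare is at least $U+W(\varphi)-aT$.

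\emph{Conclusion.} We have $|\OPT-U-W(\varphi)|\le aT$. Inverting the explicit piecewise linear function $W$ gives $\varphi$ within $2\varepsilon$. For an optimal policy we also have $W(\varphi)-2aT\le W(Q_k/a)\le W(\varphi)$, so $|Q_k/a-\varphi|\le2\varepsilon$. Finally, $Q_k=\Pr[X_1=0,\ \sigma_k=k]$.
\end{proof}

\begin{lemma}\label{lem:chow}
Computing $\varphi$ within a given error, written in binary, is \#P-hard.
\end{lemma}

\begin{proof}
Let $\xi$ be uniform on $\{-1,1\}^d$. The Chow polytope \cite{GNR} is
\[
C=\big\{(\E h,\E[h\xi_1],\dots,\E[h\xi_d])\ :\ h:\{-1,1\}^d\to[0,1]\big\}.
\]
It is convex and invariant under sign changes of its last $d$ coordinates. It lies in the unit ball, by Bessel's inequality. It contains the ball of radius $1/(2d+2)$ around $(\frac12,0,\dots,0)$, as affine functions $h$ show.

For integers $c_0,\dots,c_d$, the maximum of $c\cdot y$ over $y\in C$ is $\E[(c_0+\sum_ic_i\xi_i)^+]$, which is a multiple of $2^{-d}$. Its second difference in $c_0$ at $0$ is $\Pr[\sum_ic_i\xi_i=0]$. Computing this probability is the \#P-hard problem of counting partitions.

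A \emph{weak membership} oracle takes a rational point $y$ and $\delta\in(0,1]$. It asserts either that $y$ is within distance $\delta$ of $C$, or that the ball of radius $\delta$ around $y$ is not contained in $C$. For a convex body with known inner and outer balls, such an oracle lets one approximate the maximum of a linear function in time polynomial in the input size and the number of bits of precision \cite[Section 4.3]{GLS}. So it suffices to build this oracle.

Let $y=(s,v)$. By symmetry assume $v\ge0$, and reject if $y\notin[0,1]^{d+1}$. Take the least $L\ge1$ such that
\[
\lambda=2^{-L}\quad\text{and}\quad\zeta=\frac{\delta}{(d+1)(3L+4)}\qquad\text{satisfy}\qquad8(d+L)\lambda\le\zeta .
\]
Use $d$ main variables with means $\mu_i\in(\lambda v_i,\lambda(v_i+\zeta)]$, and $L$ padding variables with means $\mu_j\in(\lambda s,\lambda(s+\zeta)]$. Choose all these means distinct. Then $S\le\zeta/4$. Substituting $g=1-f$,
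\[
\psi:=1-\varphi=\min\big\{\E g(X)\ :\ 0\le g\le1,\ \ \E[g(X)X_i]\ge\mu_i\text{ for all }i\big\}.
\]
Estimate $\psi$ within $\lambda\zeta$, and accept if the estimate is at most $\lambda(s+3\zeta)$.

Suppose the ball of radius $\delta$ around $y$ lies in $C$. Then some $h$ has $\E h=s+2\zeta$ and $\E[h\xi_i]=v_i+2\zeta$ for all $i$. Let $g=(1-S)h/p$ on the subcube where all padding variables equal $1$, and $g=0$ elsewhere. Then
\[
\E[gX_i]=(1-S)\lambda(v_i+2\zeta)\ge\mu_i
\]
for main variables, and likewise for padding variables with $s$ in place of $v_i$. So $\psi\le\E g\le\lambda(s+2\zeta)$, and we accept.

Conversely, suppose we accept. Then $\psi\le\lambda(s+4\zeta)$. Take an optimal $g$ and put $G=gp/(1+2S)$, which has values in $[0,1]$. Under the uniform measure, for main variables $i$ and padding variables $j$,
\[
\E G\le\lambda(s+4\zeta),\qquad\E[G\xi_i]\ge\lambda(v_i-2\zeta),\qquad\E[G\xi_j]\ge\lambda(s-2\zeta).
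\]
Hence $\E[G\,\one\{\xi_j=-1\}]\le3\lambda\zeta$ for each $j$, and $G$ has mass at most $3L\lambda\zeta$ outside the subcube. Its restriction $h$ to the subcube therefore satisfies
\[
|\E h-s|\le(3L+4)\zeta,\qquad\E[h\xi_i]\ge v_i-(3L+4)\zeta .
\]
By convexity and sign symmetry, we may lower any coordinate $\E[h\xi_i]$ that exceeds $v_i$ to $v_i$ and stay in $C$. So $y$ is within $(d+1)(3L+4)\zeta=\delta$ of $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Combine Lemmas~\ref{lem:embed} and~\ref{lem:chow}. The horizon $T=k+2N$ is polynomial in the input size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Partition $[-1,1]$ into $O(k+1/\delta)$ intervals, or \emph{cells}, of length at most $\delta$. In case (a), make $\{x<\mu\}$ a union of cells. In case (b), do the same for $\{x\le\mu_k-\kappa\}$ and for each $\{x\ge\mu_j\}$. Let $X_j'$ be the conditional mean of $X_j$ given its cell. This coarse instance has the same means, and it inherits our assumptions with the same $\gamma$ or $\kappa$.

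Solve the coarse instance by Theorem~\ref{thm:time} or Theorem~\ref{thm:lp}. Run the resulting policy on the true instance, replacing each observed $X_j$ by $X_j'$. The recommendations depend only on the cells, so all rewards and slacks are unchanged. In particular the policy is exactly BIC. It remains to show that the coarse optimum is at least $\OPT-\varepsilon$.

Let $\pi$ be optimal for the true instance. Simulate it in the coarse instance by feeding it a fresh sample from each observed cell. The samples and recommendations have the same joint law as the rewards and recommendations under $\pi$. Each sample is within $\delta$ of the coarse reward. So the simulation changes each $r_t$ by at most $\delta$ and each slack by at most $2\delta$. Now run the greedy policy of the coarse instance with probability $\eta$, and the simulation otherwise. This mixture has welfare at least $\OPT-T(\delta+2\eta)$.

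(a) The greedy policy has $r_t\ge\mu_1+\gamma$ for $t\ge2$. With $\eta=\delta/\gamma$, the mixture is feasible for \eqref{eq:R}, whose value is the coarse optimum by Theorem~\ref{thm:main}. Since $\gamma\le2$, it suffices to take $\delta=\varepsilon\gamma/(4T)$.

(b) By Lemma~\ref{lem:basic}(b), neither component recommends $j$ before round $j$. The event that $X_i'\le\mu_k-\kappa$ for all $i<j$ and $X_j'\ge\mu_j$ has probability at least $\kappa^k$. On this event, the greedy policy recommends $j$ in every round $t\ge j$, with a posterior advantage of at least $\kappa$ over every other action. So its slacks of $j$ against other actions are at least $\kappa^{k+1}$ in those rounds. With $\eta=2\delta/\kappa^{k+1}$, the mixture is BIC. It suffices to take $\delta=\varepsilon\kappa^{k+1}/(5T)$.
\end{proof}

\end{document}
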